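\documentclass[twocolumn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Ballistic aggregation in non-symmetric flows:\\
  the range of validity of the variational principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  One-dimensional ballistic aggregation is solved by the variational
  principles of Shnirel'man and of E, Rykov and Sinai.  Their
  multidimensional extensions are known to fail in examples.  We
  determine, in every dimension, when they hold.  For a periodic
  analytic velocity potential we find the exact time at which they
  break down; it is infinite only for products of 1D flows.  For a
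  localized potential the convex hull principle holds if and only if
  all clusters are points or round balls.  For a localized analytic
  potential the projection principle holds in this case, in the
  spherically symmetric case, and in no other.  For an open dense set
  of smooth potentials both principles fail right after the first
  crossing of trajectories, and so does any description by gradients
  of convex functions.  Nevertheless there are analytic flows with no
  symmetry for which both principles are exact at all times.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper deals with dust-like matter whose particles move with
constant velocities until they meet, and then merge.  In the
Zel'dovich approximation~\citep{Z70} this process, known as ballistic
aggregation, describes the growth of large-scale structure in the
Universe.  The density~$\rho$ and the velocity~$u$ obey the
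conservation laws
\begin{equation}
  \label{eq:pgd}
  \begin{gathered}
    \partial_t\rho+\nabla\cdot(\rho u)=0,\\
    \partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)=0.
  \end{gathered}
\end{equation}
In the cosmological setting the initial density is uniform and the
initial velocity is a gradient, $u_0=\nabla U$.

In one dimension the position of each particle at time~$t$ can be
found without following the earlier motion.  Shnirel'man~\citep{S86}
obtained it by projecting the free motion onto monotonic maps, and E,
Rykov and Sinai~\citep{ERS96} by differentiating a convex hull (see
also~\citep{BG98}).  We call these constructions the variational
principles S and ERS.  Andrievski{\u\i}, Gurbatov and
Sobolevski{\u\i}~\citep{AGS07} proved that they are equivalent and
adapted them to cylindrical and spherical symmetry.  The projection
formula was later derived for general measures by Natile and
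Savar\'e~\citep{NS09}.

Both principles make sense in any dimension, and both produce maps
that are gradients of convex functions.  Such maps are also the basis
of the convex hull form of the adhesion model~\citep{VDFN94} and of
cosmological reconstruction by optimal transport~\citep{FMMS02}.
In~\citep{AGS07} each extended principle is refuted by one example
with singular initial data: a spherical wave for ERS and a pair of
cylindrical waves for~S.  Rykov~\citep{R02} found that the
variational representation in general disagrees with the jump
conditions on a 2D shock curve, and pointed out symmetric Riemann
problems in which it is correct.  Recently Liu and Pego~\citep{LP25}
showed, also for a Riemann problem, that the convex hull map may
differ even from the particle flow of the adhesion model.  As for the
system~\eqref{eq:pgd} itself, sticky solutions may fail to exist or to
be unique~\citep{BN14}, they are free flows for generic measure
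data~\citep{BD23}, and repeated projections onto monotone maps lead to
measure-valued solutions~\citep{CSW19}.  To our knowledge, no
criterion for the validity of either principle in dimension $d\ge2$
has been given.

Our aim is to supply such criteria.  Section~\ref{sec:convex}
describes the clusters in an arbitrary aggregation flow given by
gradients of convex functions.  Section~\ref{sec:generic} shows that
for generic smooth~$U$ no such flow survives the first crossing of
trajectories.  The main results are the classifications that follow.
In Section~\ref{sec:periodic} we find the exact lifespan of both
principles for every periodic analytic potential.  In
Section~\ref{sec:localized} we find all localized $C^2$ potentials for
which ERS is valid, show that they are exactly those for which the
equivalence theorem of~\citep{AGS07} persists, and find all localized
analytic potentials for which S is valid.  That section ends with an
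exact solution that has no symmetry at all.

The negative results concern flows with convex potentials.  They do
not exclude solutions of~\eqref{eq:pgd} of other kinds.

\section{Ballistic aggregation with a convex potential}
\label{sec:convex}

\subsection{The two variational principles}
\label{sec:principles}

Unless stated otherwise, $d\ge2$ and $\rho_0\equiv1$.  The potential
$U\in C^2(\R^d)$ is non-constant and is either \emph{periodic} with
respect to a lattice~$\Lambda$ or \emph{localized}, which means that
$U$, $\nabla U$ and the Hessian $H=\nabla^2U$ tend to zero at
infinity.  Let $M=\sup\abs{\nabla U}$, let $\lambda_1(y)$ be the least
eigenvalue of~$H(y)$, and put
\[
  \Phi_t(y)=\tfrac12\abs y^2+tU(y),\quad Y_t=\nabla\Phi_t .
\]
The map $Y_t$ describes free motion.  It is monotone up to the time of
the first crossing, $t_*=t_*(U)=-1/\min\lambda_1$, and not afterwards.
Orthogonal projection onto a subspace~$V$ is denoted by~$P_V$.

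An \emph{aggregation flow} on $[0,T)$ is a family of measurable maps
$X_t$ of~$\R^d$, with $X_0(y)=y$, such that
\begin{itemize}
\item[(A1)] $\abs{X_t(y)-X_s(y)}\le M\abs{t-s}$;
\item[(A2)] for $s<t$, $X_t$ is a.e.\ a Borel function of~$X_s$;
\item[(A3)] $\dot X_t=\E[u_0\mid X_t]$ for a.e.~$t$.
\end{itemize}
Here $\E[\,\cdot\mid X_t]$ is the conditional expectation with respect
to $\rho_0\,dy$, that is, the mean over particles sharing a position.
Thus (A2) says that particles stick, and (A3) says that momentum is
conserved when they do.  This is the usual Lagrangian formulation
of~\eqref{eq:pgd}; cf.~\citep{D99}.  We call the flow \emph{convex} if
$X_t=Y_t$ for $t\le t_*$ and each $X_t$ is a.e.\ the gradient of a
convex function~$\varphi_t$.  We write
\[
  h_t=\Phi_t-\varphi_t,\quad\text{so that}\quad\nabla h_t=Y_t-X_t .
\]

The extended principles of~\citep{AGS07} are as follows.  The
principle ERS takes $\varphi_t=\conv\Phi_t$, the largest convex
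minorant of~$\Phi_t$.  The principle S takes for $X_t$ the gradient of
a convex function that minimizes $\int\abs{X_t-Y_t}^2dy$.  In the
periodic case $X_t(y)-y$ is required to be periodic and the integral
is over a cell.  The minimizer is unique and is characterized by
\begin{equation}
  \label{eq:vi}
  \int(Y_t-X_t)\cdot(\nabla\chi-X_t)\,dy\le0
\end{equation}
for all competing convex~$\chi$.  A principle is \emph{valid} on
$[0,T)$ if its maps, up to changes on null sets, form an aggregation
flow.  This flow is then convex.

We use some standard properties of $\varphi_t=\conv\Phi_t$.  This
function is~$C^1$~\citep{KK01}.  Each fibre of its gradient is the
convex hull of \emph{contact points}, where $h_t=0$ and $X_t=Y_t$.  In
particular $\abs{X_t(y)-y}\le Mt$.  For localized~$U$ all distant
points are contact points: the tangent plane to $\Phi_t$ at~$y$ lies
below the graph at distances exceeding $4Mt$ because
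$\abs{\nabla U}\le M$, and at smaller distances because $H$ is small.
Hence $h_t$ has compact support, and the minimum in S is finite.
Finally,
\begin{equation}
  \label{eq:contact}
  \begin{gathered}
    \text{if $h_s(y)=0$ and $t<s$, then $h_t(y)=0$}\\
    \text{and the fibre of $\nabla\varphi_t$ through $y$ is $\{y\}$}.
  \end{gathered}
\end{equation}
Indeed, $\Phi_t=(t/s)\Phi_s+(1-t/s)\abs y^2/2$ then has a strictly
convex minorant that touches it at~$y$.

\subsection{Clusters and free particles}
\label{sec:clusters}

In this subsection $X$ is any convex flow on $[0,T)$ with $T>t_*$, and
$\rho_0$ may be any locally integrable, a.e.\ positive density.  The
one-sided estimate in the next proof is of a type familiar for
differential inclusions; see~\citep{LP25} for its use in the adhesion
model.

\begin{lemma}
  \label{lem:key}
  After a change on null sets, $X_t(y)$ is locally Lipschitz in
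  $(t,y)$.  The \emph{clusters} $C_t(y)=\{y':X_t(y')=X_t(y)\}$ are
  compact convex sets that increase with~$t$.  For all $y$ and
  $t>t_*$,
  \begin{equation}
    \label{eq:key}
    y+\frac{t_*}{t-t_*}\bigl(Y_t(y)-X_t(y)\bigr)\in C_t(y).
  \end{equation}
\end{lemma}

\begin{proof}
  By (A2) and (A3), $\E[\dot X_s\mid X_t]=\E[u_0\mid X_t]$ for a.e.\
  $s<t$.  Integration in~$s$ gives the centre-of-mass law
  \begin{equation}
    \label{eq:cm}
    X_t=\E[Y_t\mid X_t].
  \end{equation}
  So for a.e.~$t$ the point $b_t=X_t-t\dot X_t$ equals
  $\E[y\mid X_t]$.  Let $\varphi_t^*$ be the Legendre transform
  of~$\varphi_t$; it is finite by~(A1).  Since $y$ lies in the closed
  convex set $\partial\varphi_t^*(X_t(y))$, so does $b_t(y)$ for
  a.e.~$y$.  Also
  \begin{equation}
    \label{eq:ode}
    \frac{d}{dt}\frac{X_t}{t}=-\frac{b_t}{t^2}.
  \end{equation}
  As $\partial\varphi_t^*$ is monotone, \eqref{eq:ode} shows that
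  $\abs{X_t(y)-X_t(y')}/t$ is non-increasing in~$t$ for a.e.\ pair
  $y,y'$.  Comparing with $X_{t_*}=Y_{t_*}$, we see that each $X_t$
  has a Lipschitz representative.  By (A1), passing to these
  representatives alters only a null set of trajectories.  By
  continuity, (A1) and the monotonicity just proved now hold at all
  points.  Hence the clusters increase.  They are compact and convex
  because $C_t(y)=\partial\varphi_t^*(X_t(y))$.

  Integrating \eqref{eq:ode} from $t_*$ to~$t$ shows that the point
  in~\eqref{eq:key} is the average of $b_r(y)$ over $t_*<r<t$ with
  weight~$r^{-2}$.  For a.e.~$y$ and a.e.~$r$ we have
  $b_r(y)\in C_r(y)\subset C_t(y)$, which gives~\eqref{eq:key} for
  a.e.~$y$.  Relation~\eqref{eq:key} says that the continuous map
  $X_t$ takes equal values at two points depending continuously
  on~$y$.  It therefore holds for all~$y$.
\end{proof}

Let $V_t(y)$ be the linear span of $C_t(y)-y$.  We fix the constant in
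$\varphi_t$ so that its value at one chosen point is Lipschitz in~$t$.

\begin{lemma}
  \label{lem:structure}
  Let $C=C_t(y)$, $V=V_t(y)$ and $x=X_t(y)$.
  \begin{itemize}
  \item[(a)] $Y_t-x\in V$ on $C$.  Hence $P_{V^\perp}\nabla U$ is
    constant on~$C$, and $HV\subset V$ at each point of~$C$.
  \item[(b)] If $y'$ maximizes the function $z\mapsto n\cdot z$
    on~$C$, then $n\cdot Y_t(y')\le n\cdot x$.
  \item[(c)] Each extreme point of $C$ is a limit of one-point
    clusters at time~$t$, and $Y_t=x$ there.
  \item[(d)] For a.e.~$t$ the derivative $\psi_t=\partial_t\varphi_t$
    exists at every point and is affine on every cluster $C_t(y)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Statement (b) and the first part of (a) follow from~\eqref{eq:key};
  for $t\le t_*$ they are trivial.  Then
  $tP_{V^\perp}\nabla U(y')=P_{V^\perp}(x-y')$ is constant for
  $y'\in C$, and differentiation along~$V$ completes~(a).

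  By \citep[Theorem~25.6]{R70}, $C=\partial\varphi_t^*(x)$ is the
  convex hull of the compact set of limits of $\nabla\varphi_t^*(x_k)$
  with $x_k\to x$.  Each $\nabla\varphi_t^*(x_k)$ is a one-point
  cluster, where $X_t=Y_t$ by~(a).  This proves~(c).

  The quotients $(\varphi_s-\varphi_t)/(s-t)$ are $M$-Lipschitz
  in~$y$.  For a.e.~$t$ they converge on a countable dense set as
  $s\to t$, and hence everywhere.  For $s>t$ they are affine on
  $C_t(y)\subset C_s(y)$.  This proves~(d).
\end{proof}

By (a), collisions in a convex flow are head-on: the particles of a
cluster all have the same velocity in the directions orthogonal to it.

\subsection{Round clusters}
\label{sec:round}

The next lemma describes a cluster that grows by absorbing free
particles along its whole boundary.  It too holds for any
positive~$\rho_0$.

\begin{lemma}
  \label{lem:ball}
  Let $X$ be a convex flow and $V$ a subspace with $\dim V\ge2$.  Put
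  \[
    O_t=\{P_VX_t\ne P_VY_t\},\quad K_t=C_t(y_0)\cap(y_0+V).
  \]
  Suppose that for each $t<T$ the derivatives of $X_t$ along $V$
  vanish a.e.\ in~$O_t$, and that $K_{t_0}$ has interior points in
  $y_0+V$.  Then for a.e.\ $t\in(t_0,T)$ the set $K_t$ is a ball in
  $y_0+V$, and $P_VY_t$ is constant on its boundary.
\end{lemma}

\begin{proof}
  Boundaries and neighbourhoods are taken in $y_0+V$.  Being
  Lipschitz, $X_s$ is locally constant along~$V$ in the open
  set~$O_s$.  If $s\le t$ and $y\in K_t\cap O_s$, then a neighbourhood
  of~$y$ lies in $C_s(y)\subset C_t(y_0)$.  So $\partial K_t$ does not
  meet~$O_s$ for any $s\le t$.  In particular $P_VY_t=P_VX_t$ is
  constant on~$\partial K_t$.

  Since $\dim V\ge2$, any two points of $\partial K_t$ are joined by a
  rectifiable path in~$\partial K_t$, and $P_V\nabla h_s=0$ on this
  path.  Hence $h_s$ is constant on $\partial K_t$ for all $s\le t$.
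  Take $t$ as in Lemma~\ref{lem:structure}(d).  Differentiating from
  the left, we find that $U-\psi_t$ is constant on~$\partial K_t$ as
  well.  Both $\varphi_t$ and $\psi_t$ are affine on~$K_t$.  So
  $\abs y^2/2=\Phi_t-tU$ agrees on $\partial K_t$ with an affine
  function, and $\partial K_t$ is a sphere.
\end{proof}

In the opposite direction we have a sufficient condition for
validity.  Here $\rho_0\equiv1$ again, and $d=1$ is allowed.

\begin{lemma}
  \label{lem:sufficient}
  Let $\varphi_t=\conv\Phi_t$, and suppose that for all $t<T$
  \begin{equation}
    \label{eq:affine}
    \varphi_t\text{ is locally affine on }\{h_t>0\}.
  \end{equation}
  Then the principles ERS and S coincide and are valid on $[0,T)$.
\end{lemma}

\begin{proof}
  Let $t<s$.  By~\eqref{eq:contact}, a fibre of $X_t$ with more than
  one point is a connected subset of $\{h_s>0\}$.  So $X_s$ is
  constant on it, which gives~(A2).

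  Where $h_s=0$ we have $X_s-X_t=(s-t)u_0$.  On a component $G$ of
  $\{h_s>0\}$ the map $X_s$ equals a constant~$x$, so $G$ is bounded.
  On $\partial G$ we have $X_t=Y_t=x-(s-t)u_0$.  For any unit
  vector~$n$ the function $n\cdot X_t$ is non-decreasing in the
  direction~$n$.  Moving in this direction to~$\partial G$, we get
  $n\cdot(X_t-x)\le M(s-t)$ on~$G$.  This gives~(A1).

  Take $s$ such that $\dot X_s$ exists a.e.  As a right derivative,
  $\dot X_s$ is a function of~$X_s$.  As a left derivative, it equals
  $u_0$ where $h_s=0$.  For each component~$G$ and all $t\le s$ we
  have $\int_G(Y_t-X_t)\,dy=\int_G\nabla h_t\,dy=0$, since $h_t$
  vanishes on~$\partial G$.  Hence $\int_G(\dot X_s-u_0)\,dy=0$.  As
  $X_s$ is constant on each~$G$, (A3) follows.

  Finally, $h_t\Delta\varphi_t=0$.  So the left side of~\eqref{eq:vi}
  equals $-\int h_t\Delta\chi\le0$, and $X_t$ is the minimizer in~S.
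\end{proof}

\section{Ballistic aggregation in generic flows}
\label{sec:generic}

Typically the first crossing occurs at an isolated point and along a
single direction.  This alone is enough to rule out convex flows.

\begin{theorem}
  \label{thm:generic}
  Suppose that $\lambda_1(y_*)=-1/t_*$, that this eigenvalue is
  simple, that $y_*$ is a strict local minimum of~$\lambda_1$, and
  that $U$ is $C^3$ near~$y_*$.  Then for any positive density
  $\rho_0$ there is no convex flow on $[0,T)$ with $T>t_*$.  The
  hypothesis holds on an open dense set of periodic, or localized,
  potentials in the $C^4$ norm.
\end{theorem}

\begin{proof}
  Let $e_1(y)$ be a continuous unit eigenvector for $\lambda_1(y)$
  near~$y_*$, and let $e=e_1(y_*)$.  Suppose that a convex flow exists
  with $T>t_*$.  On any segment in $C_{t_*}(y_*)$ the map $Y_{t_*}$ is
  constant, so $\lambda_1=-1/t_*$ there.  The minimum being strict,
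  $C_{t_*}(y_*)=\{y_*\}$.  By continuity of~$X$, the cluster
  $C=C_t(y)$ shrinks to~$y_*$ as $(t,y)\to(t_*,y_*)$.  Below, $o(1)$
  refers to this limit.

  The matrix $I+t_*H(y_*)$ is non-negative with kernel~$\R e$.  Hence
  a chord $[y',y'']$ of~$C$ satisfying
  \begin{equation}
    \label{eq:compressed}
    (y'-y'')\cdot\bigl(Y_t(y')-Y_t(y'')\bigr)\le0
  \end{equation}
  makes an angle $o(1)$ with~$\R e$.  By
  Lemma~\ref{lem:structure}(c), this applies to all chords between
  extreme points.

  Suppose that $\dim C\ge2$, and let $D$ be the diameter of~$C$.
  Diameter and widths are attained at extreme points.  So the width of
  $C$ is $o(1)D$ in a direction of $V_t(y)$ orthogonal to~$e$, and is
  $(1-o(1))D$ in any direction at an angle $o(1)$ to~$e$.  Now let
  $w=y'-y''$ be a point of the relative boundary of $C-C$ nearest to
  the origin.  Then $w$ is a direction of minimal width within
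  $V_t(y)$, and $y'$, $y''$ respectively maximize and minimize
  $z\mapsto w\cdot z$ on~$C$.  By Lemma~\ref{lem:structure}(b) this
  chord satisfies~\eqref{eq:compressed}.  So the minimal width is both
  $o(1)D$ and $(1-o(1))D$, which is impossible.

  Thus $C$ is a point or a segment almost parallel to~$e$.  In the
  second case its direction is an eigenvector of~$H$ all along~$C$, by
  Lemma~\ref{lem:structure}(a), and this eigenvector must be~$e_1$.
  Differentiating along~$C$ gives
  \[
    \partial_n\lambda_1=D^3U(e_1,e_1,n)=0\quad\text{for }n\perp e_1 .
  \]

  Fix $t>t_*$ close to~$t_*$, and a small closed ball $B$ about $y_*$
  on which $\lambda_1<-1/t$.  The map $Y_t$ is not monotone on any
  open subset of~$B$.  So $X_t\ne Y_t$ on a dense subset of~$B$, whose
  points must lie in segments.  By continuity, $\nabla\lambda_1$ is
  parallel to~$e_1$ throughout~$B$.  But take a unit vector $n\perp e$
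  and a small $\delta>0$.  The function $\lambda_1(y)-\delta n\cdot y$
  has its minimum over~$B$ at an interior point, where
  $\nabla\lambda_1=\delta n$ is not parallel to~$e_1$.  This
  contradiction proves the first claim.

  For the second, let $f_U(y,n)=n\cdot H(y)n$ with $\abs n=1$.  The
  hypothesis holds if the global minimum of~$f_U$ is nondegenerate and
  unique, up to periods and the sign of~$n$.  This is an open
  condition in~$C^4$.  Given any~$U$, let $(y_*,e)$ be a minimum point
  of~$f_U$.  Take a positive definite matrix~$A$ whose largest
  eigenvalue is simple with eigenvector~$e$, and put
  $g=\exp(-z\cdot Az/2)$ with $z=y-y_*$.  Then
  \[
    f_g=\bigl((n\cdot Az)^2-n\cdot An\bigr)g
  \]
  has a unique and nondegenerate minimum at $(y_*,\pm e)$.  After
  multiplying $A$ by a large number, this remains true when $g$ is cut
  off outside a small ball and, if necessary, periodized.  Then
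  $U+\delta g$ satisfies the open condition for every $\delta>0$.
\end{proof}

\section{Ballistic aggregation in periodic flows}
\label{sec:periodic}

Let $U$ be periodic and real analytic.  Call a subspace~$V$
\emph{reducing} if $H(y)V\subset V$ for all~$y$.  This means that $U$
is the sum of a function on~$V$ and a function on~$V^\perp$.  Choose
an orthogonal decomposition into minimal reducing subspaces,
\[
  \R^d=V_1\oplus\dots\oplus V_m,\quad
  U(y)=\sum_jU_j(P_{V_j}y).
\]
Each $\nabla U_j$ is periodic, since its periods $P_{V_j}\Lambda$
span~$V_j$.  Each $U_j$ is bounded, and hence periodic too.  If
$\dim V_j\ge2$, then $U_j$ is non-constant and $t_*(U_j)$ is finite.
Put
\[
  T_U=\min\{t_*(U_j):\dim V_j\ge2\},
\]
with $T_U=\infty$ if all $V_j$ are lines.

\begin{theorem}
  \label{thm:periodic}
  The principles ERS and S coincide and are valid on $[0,T_U)$.  On a
  longer interval there is no convex flow, whatever the positive
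  density~$\rho_0$.  In particular, each principle is valid for all
  times if and only if $U$ is a sum of functions of single orthogonal
  coordinates.
\end{theorem}

The proof has three parts.  We show that almost all clusters are
aligned with the decomposition, that a periodic analytic field cannot
focus uncountably many spheres, and that such spheres would have to
appear after time~$T_U$.

\subsection{Directions of clusters}

\begin{lemma}
  \label{lem:directions}
  There is a null set $N$ with the following property.  In any convex
  flow, if $y_0\notin N$ and $\dim V_j\ge2$, then $V_t(y_0)$ either
  contains $V_j$ or is orthogonal to it.
\end{lemma}

\begin{proof}
  Call a subspace rational if it is spanned by vectors of~$\Lambda$.
  There are countably many of these.  For each non-reducing rational
  subspace~$W$, the analytic function $P_{W^\perp}HP_W$ vanishes only
  on a null set.  Let $N$ be the union of these sets.

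  Let $y_0\notin N$ and $V=V_t(y_0)$.  By
  Lemma~\ref{lem:structure}(a) and analyticity, $P_{V^\perp}\nabla U$
  is constant on $y_0+V$.  Let $W$ be the smallest rational subspace
  containing~$V$.  By Kronecker's theorem the closure of $V+\Lambda$
  contains~$W$, so $P_{V^\perp}\nabla U$ is constant on $y_0+W$.  Thus
  \begin{equation}
    \label{eq:VW}
    P_{V^\perp}H(y)P_W=0\quad\text{for }y\in y_0+W.
  \end{equation}
  Since $W^\perp\subset V^\perp$ and $y_0\notin N$, the subspace $W$
  is reducing.  Then $H(y)P_W$ depends only on~$P_Wy$,
  and~\eqref{eq:VW} holds for all~$y$.  Therefore $V$ is reducing.

  Let $H_j$ be the Hessian of~$U_j$, extended by zero
  to~$V_j^\perp$.  The projection $P_V$ commutes with every $H(y)$,
  hence with every difference $H_j(z)-H_j(z')$.  As $H_j$ has mean
  zero, $P_V$ commutes with every~$H_j(z)$.  The ranges of these
  symmetric matrices span~$V_j$, because a common null vector in~$V_j$
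  would span a reducing line.  So $P_V$ preserves~$V_j$.  By
  minimality it is zero or the identity there.
\end{proof}

\subsection{Focusing spheres}

Let $F$ be real analytic on~$\R^k$, $k\ge2$, with a non-constant
periodic gradient.  Call a sphere in~$\R^k$ \emph{focusing} if
$\nabla F(y)=\lambda y+b$ on it for some $\lambda\in\R$ and
$b\in\R^k$.

\begin{lemma}
  \label{lem:spheres}
  There are at most countably many focusing spheres.
\end{lemma}

\begin{proof}
  Label a sphere by its centre and radius $(z,R)$, $R>0$.  The
  set~$\mathcal S$ of focusing spheres is the zero set of an analytic
  function, namely the squared $L^2$ distance of
  $\omega\mapsto\nabla F(z+R\omega)$, $\abs\omega=1$, from the span
  of~$\omega$ and the constants.  The coefficients $\lambda$ and $b$
  are analytic in~$(z,R)$.

  Suppose that $\mathcal S$ is uncountable.  Then the
  set~$\mathcal S'$ of its non-isolated points is non-empty, periodic,
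  and closed in $\{R>0\}$.  By the curve selection lemma for real
  analytic sets~\citep{BC57,L65}, each point of $\mathcal S'$ is the
  origin of a non-constant analytic arc $\gamma(s)$ lying in
  $\mathcal S$ for small $s\ge0$.  By analyticity the arc lies
  in~$\mathcal S$, and so in~$\mathcal S'$, for small $s$ of both
  signs.

  The coefficient $\lambda$ is not constant on such an arc.
  Otherwise, differentiation in~$s$ gives
  \[
    (\nabla^2F-\lambda I)(z'+R'\omega)=b'
  \]
  at $y=z+R\omega$.  The symmetric matrix on the left vanishes on
  $\omega^\perp$, so $b'$ is parallel to~$\omega$.  As $\omega$ is
  arbitrary, $b'=0$.  Then $\nabla F$ is affine on the union of the
  spheres, which has interior points.  So $\nabla F$ is affine
  everywhere, contrary to our assumption.

  Say that two spheres \emph{cross} if
  \[
    \abs{R_1-R_2}<\abs{z_1-z_2}<R_1+R_2 .
  \]
  Crossing spheres have at least two common points, so if both are
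  focusing they have the same~$\lambda$.  But crossing is an open
  condition, and $\lambda$ can be changed by a small move along an
  arc.  Hence no two spheres of~$\mathcal S'$ cross.

  Apply this to a sphere and its translate by a period $\ell\ne0$.  We
  get $R\le\abs\ell/2$ on~$\mathcal S'$.  By periodicity, $R$ attains
  its maximum $R_0$ on~$\mathcal S'$ at some point~$p$.  Near~$p$ the
  function $R$ is injective on~$\mathcal S'$, since distinct nearby
  spheres of equal radius cross.

  Among non-constant analytic arcs in $\mathcal S$ with
  $\gamma(0)=p$, choose one on which $R_0-R$ vanishes to the least
  order~$q$.  This order is finite by injectivity and even by
  maximality.  After an analytic change of parameter, $R=R_0-s^q$.
  Injectivity gives $\gamma(s)=\gamma(-s)$, so
  $\gamma(s)=\tilde\gamma(s^2)$ with $\tilde\gamma$ analytic.  The arc
  $\tilde\gamma$ lies in~$\mathcal S$ for small positive values of its
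  parameter, hence for small negative ones too.  Its order is~$q/2$, a
  contradiction.
\end{proof}

\subsection{The lifespan of the principles}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
  Suppose that a convex flow exists on $[0,T)$ with $T>t_*(U_j)$ and
  $\dim V_j\ge2$.  Take $V=V_j$ in Lemma~\ref{lem:ball}.  If
  $y\in O_t\setminus N$, then $V_t(y)$ is not orthogonal to~$V$, by
  Lemma~\ref{lem:structure}(a).  So $V\subset V_t(y)$ by
  Lemma~\ref{lem:directions}.  Where $X_t$ is differentiable, its
  derivative vanishes on~$V_t(y)$.  Hence the derivatives of $X_t$
  along $V$ vanish a.e.\ in~$O_t$.

  Fix $t_0\in(t_*(U_j),T)$.  On planes parallel to~$V$ the map
  $P_VX_{t_0}$ is monotone and $P_VY_{t_0}$ is not, so there is a
  point $y_0\in O_{t_0}$.  It is an interior point of~$K_{t_0}$.  By
  Lemma~\ref{lem:ball}, for a.e.\ $t\in(t_0,T)$ the map
  $z\mapsto z+t\nabla U_j(z)$ is constant on a sphere in~$V_j$.  These
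  spheres are focusing with $\lambda=-1/t$, so they are distinct.
  This contradicts Lemma~\ref{lem:spheres}.

  Now let $\rho_0\equiv1$ and $t<T_U$.  The convex hull of $\Phi_t$ is
  the sum of the convex hulls $\varphi^j_t$ of the separate summands.
  The factors with $\dim V_j\ge2$ move freely.  For the
  one-dimensional factors \eqref{eq:affine} holds automatically.  So
  every factor is an aggregation flow by Lemma~\ref{lem:sufficient},
  and so is their product, by Fubini's theorem.  Thus ERS is valid.

  Here $h_t=\sum h_t^j(y_j)$, where the sum is over the
  one-dimensional factors and $y_j$ is the coordinate on~$V_j$.  Each
  $h^j_t$ is non-negative and periodic, and
  $h_t^j\,\partial_j^2\varphi^j_t=0$.  So the left side
  of~\eqref{eq:vi} equals $-\sum\int h_t^j\,\partial_j^2\chi\le0$, and
  S gives the same map.
\end{proof}

\section{Ballistic aggregation in localized flows}
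\label{sec:localized}

\subsection{The variational principle ERS}

For this principle no analyticity is needed.

\begin{theorem}
  \label{thm:ers}
  Let $U\in C^2$ be localized and $t_*<T\le\infty$.  The following are
  equivalent:
  \begin{itemize}
  \item[(i)] the principle ERS is valid on $[0,T)$;
  \item[(ii)] for all $t<T$, each fibre of $\nabla\conv\Phi_t$ is a
    point or a $d$-dimensional ball;
  \item[(iii)] for all $t<T$, the principles ERS and S give the same
    map.
  \end{itemize}
\end{theorem}

\begin{proof}
  Let $\varphi_t=\conv\Phi_t$.  The function $h_t$ is non-negative
  with compact support, and integration by parts gives
  \begin{equation}
    \label{eq:virial}
    \int X_t\cdot(Y_t-X_t)\,dy=-\int h_t\,\Delta\varphi_t .
  \end{equation}
  The Hessian of $\varphi_t$ is a non-negative matrix measure.  So
  both sides vanish if and only if \eqref{eq:affine} holds.  By
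  Lemma~\ref{lem:sufficient}, condition~\eqref{eq:affine} for all
  $t<T$ implies (i) and~(iii).  We show that each of (i)--(iii)
  implies~\eqref{eq:affine}, and that (i) implies~(ii).

  Under (i), the left side of \eqref{eq:virial} vanishes
  by~\eqref{eq:cm}.

  Under (ii), one-point fibres and the boundaries of the balls consist
  of contact points.  So $\{h_t>0\}$ is covered by open balls on which
  $\varphi_t$ is affine.

  Under (iii), take a smooth compactly supported $\eta$ equal to~$1$
  on a large ball.  Choose the ball so that, on a neighbourhood of the
  closure of its exterior, $\varphi_t=\Phi_t$ has Hessian at
  least~$I/2$.  Then $\chi=(1+\eps\eta)\varphi_t$ is convex for small
  $\eps$ of either sign.  By~\eqref{eq:vi} the left side
  of~\eqref{eq:virial} vanishes.

  Finally assume (i), and hence~\eqref{eq:affine}.  Since
  $\{X_t\ne Y_t\}\subset\{h_t>0\}$, Lemma~\ref{lem:ball} applies with
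  $V=\R^d$.  Suppose that $C_t(y)$ is not a point.
  By~\eqref{eq:contact}, $h_s(y)>0$ for all $s>t$, so $y$ is an
  interior point of $C_s(y)$.  Hence $C_s(y)$ is a ball for a.e.\
  $s\in(t,T)$.  By continuity of~$X$, the cluster $C_t(y)$ is the
  intersection of these nested balls, so it is a ball too.
\end{proof}

Thus in a localized flow ERS cannot describe a wall or a filament
correctly.  It is exact precisely when all aggregated matter falls
directly into point masses.

\subsection{The variational principle S}

Call $U$ \emph{radial} if it depends only on the distance to some
point.

\begin{theorem}
  \label{thm:s}
  Let $U$ be localized and real analytic.  If $U$ is not radial, then
  every convex flow is given by the principle ERS.  The principle S is
  valid on $[0,T)$, $T>t_*$, if and only if $U$ is radial or satisfies
  condition~(ii) of Theorem~\ref{thm:ers}.
\end{theorem}

We need a fact in the spirit of the theory of transnormal
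functions~\citep{W87}.

\begin{lemma}
  \label{lem:radial}
  If $U$ is localized and analytic, and $H\nabla U$ is everywhere
  parallel to~$\nabla U$, then $U$ is radial.
\end{lemma}

\begin{proof}
  Take a non-empty level set $\Sigma=\{U=c\}$ with $c\ne0$ a regular
  value.  It is a compact hypersurface.  On a small connected patch
  around its point farthest from the origin, all principal curvatures
  are non-zero.

  By assumption $\abs{\nabla U}$ is locally constant on level sets
  near the patch.  So there $U$ is a function $F(r)$ of the signed
  distance to~$\Sigma$.  With $\nu$ the unit normal, this gives
  \[
    \nabla U(p+r\nu(p))=F'(r)\,\nu(p)
  \]
  for $p$ in the patch and small~$r$.  By analyticity $F$ extends
  to~$\R$ and the identity holds for all~$r$.  Differentiate it in a
  principal direction~$v$, with $\partial_v\nu=\kappa v$:
  \[
    (1+r\kappa)Hv=\kappa F'(r)v .
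  \]
  Hence $F'(-1/\kappa)=0$.  The zeros of $F'$ are isolated, so the
  principal curvatures are constant on the patch.  By Segre's
  theorem~\citep{S38}, a connected hypersurface with constant
  principal curvatures is part of a hyperplane, a sphere or a
  spherical cylinder.  Ours must be part of a sphere.  So $U$ is
  radial on an open set, and therefore everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:s}]
  Let $U$ be non-radial and let $X$ be a convex flow.

  \emph{There are no walls.}  Suppose that a cluster is a segment with
  direction~$e$.  By Lemma~\ref{lem:structure}(a) and analyticity, the
  component of $\nabla U$ orthogonal to~$e$ is constant on the whole
  line.  It is zero because $U$ is localized.  So $\nabla U$ and $He$
  are parallel to~$e$ on this line, and $H\nabla U$ is parallel
  to~$\nabla U$.  By Lemma~\ref{lem:radial} and analyticity, the last
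  relation holds only on a null set~$N'$.  Thus all one-dimensional
  clusters lie in~$N'$.

  Eilenberg's inequality \citep[2.10.25]{F69} for the Lipschitz
  map~$X_t$ states that, for any set~$A$,
  \[
    \int^*\mathcal H^1\bigl(A\cap X_t^{-1}(x)\bigr)\,
    d\mathcal H^{d-1}(x)\le c\,\mathcal H^d(A),
  \]
  where $\mathcal H^k$ is Hausdorff measure and $c$ does not depend
  on~$A$.  Take $A=N'$ to deal with segments, and take balls for~$A$
  to deal with clusters of higher dimension, whose $\mathcal H^1$
  measure is infinite.  We conclude that $X_t^{-1}(x)$ is a single
  point for $\mathcal H^{d-1}$-a.e.~$x$.

  \emph{The function $h_t$ takes the same value at all one-point
    clusters.}  Put $\Gamma=\nabla\varphi_t^*$.  This map is defined
  and continuous on the set of those $x$ for which $X_t^{-1}(x)$ is a
  point, and $\nabla h_t(\Gamma(x))=0$ there.  As the gradient of a
  convex function, it has locally bounded variation.  By the previous
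  step, a.e.\ line parallel to a coordinate axis lies entirely in the
  domain of~$\Gamma$.  So $\Gamma$ maps a.e.\ such line to a
  continuous, locally rectifiable curve of critical points of the
  $C^1$ function~$h_t$.  On this curve $h_t$ is constant.  Hence
  $h_t\circ\Gamma$ is constant a.e., and by continuity on its whole
  domain.

  \emph{The potential is the convex hull.}  Fix $T'<T$ and a point
  $y_0$ with $C_{T'}(y_0)=\{y_0\}$.  For $t\le T'$ normalize
  $\varphi_t$ by $h_t(y_0)=0$.  Then $h_t$ vanishes at all one-point
  clusters.  A one-point cluster was one at all earlier times.  So by
  Lemma~\ref{lem:structure}(c),
  \begin{equation}
    \label{eq:extreme}
    h_s=0\text{ at the extreme points of }C_t(y),\ s\le t .
  \end{equation}
  Since $\varphi_t$ is affine on each cluster, \eqref{eq:extreme} with
  $s=t$ gives $\varphi_t\ge\conv\Phi_t$.  For a.e.~$t$,
  Lemma~\ref{lem:structure}(d) shows that
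  \[
    h_t-t\,\partial_th_t=\tfrac12\abs y^2-\varphi_t+t\psi_t
  \]
  is convex on each cluster.  By~\eqref{eq:extreme} it vanishes at the
  extreme points, so it is non-positive.  Thus $h_t/t$ is
  non-decreasing in~$t$.  As $h_t=0$ for small~$t$, we get
  $\varphi_t\le\Phi_t$, and so $\varphi_t=\conv\Phi_t$.

  This proves the first claim.  For non-radial~$U$ the second follows
  from it and Theorem~\ref{thm:ers}.

  \emph{The radial case.}  It remains to check that S is valid for all
  times when $U=F(\abs y)$, with $F$ even.  This is the reduction
  indicated in~\citep{AGS07}.  The minimizer is unique, so it commutes
  with orthogonal transformations.  Hence
  $X_t(y)=\xi_t(\abs y)\,y/\abs y$ with $\xi_t\ge0$ non-decreasing.
  The odd extension of $\xi_t$ is the projection of $r+tF'(r)$ onto
  non-decreasing functions on~$\R$, with the weight $\abs r^{d-1}$.
  By the one-dimensional theory~\citep{ERS96,AGS07,NS09}, this
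  projection is an aggregation flow for the density $\abs r^{d-1}$.
  The infinite total mass does not matter, since distant particles
  move freely during any finite time.

  Properties (A1) and (A2) pass to~$X$, because by oddness a particle
  that reaches the origin stays there.  Property (A3) follows by
  integrating its one-dimensional form over all lines through the
  origin.
\end{proof}

\subsection{A flow with no symmetry}

The balls in Theorem~\ref{thm:ers} need not be concentric, so the two
alternatives in Theorem~\ref{thm:s} are really different.  Let
$p(s)=(s^3,s^4,\dots,s^{d+2})$, and choose $\eps>0$ such that
$\eps\abs{p''}\le1$ on $[0,2]$.  Put
\begin{gather*}
  Q_s(y)=2s-s^2(1+\abs y^2)+\eps\,p(s)\cdot y,\\
  U(y)=\max_{0\le s\le2}Q_s(y).
\end{gather*}
We have $\partial_s^2Q_s\le-(1+\abs y^2)$.  Also $\partial_sQ_s$ is
positive at $s=0$ and negative at $s=2$.  So the maximum is attained
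at a unique interior point $s(y)$, and $s(y)$ and $U$ are real
analytic.  The equation $\partial_sQ_s=0$ gives
$s(y)\le2/(1+\abs y^2)$ and $\nabla s\to0$ at infinity.  Since
$\nabla U=-2s^2y+\eps p(s)$ with $s=s(y)$, the potential is localized.

Given $t>0$, put $\sigma=(2t)^{-1/2}$, so that
$\Phi_t/t=\sigma^2\abs y^2+U$.  If $s(y)\le\sigma$, then
$y'\mapsto\sigma^2\abs{y'}^2+Q_{s(y)}(y')$ is a convex minorant of
$\Phi_t/t$ that touches it at~$y$.  So $y$ is a contact point, and it
is a one-point cluster if $s(y)<\sigma$.  The remaining points exist
only if $\sigma<2$, and they form the set
\[
  B_t=\{s(y)>\sigma\}=\{\partial_sQ_s(y)|_{s=\sigma}>0\}.
\]
This is an open ball or is empty, and it is non-empty for $\sigma<1$.
On $\partial B_t$ the function $\Phi_t/t$ touches its affine minorant
$\sigma^2\abs y^2+Q_\sigma(y)$.  Hence $\conv\Phi_t$ is affine
on~$B_t$.

By Lemma~\ref{lem:sufficient}, both principles are valid for all
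times.  All aggregated matter forms a single point mass, located at
\[
  x(t)=\eps t\,p(\sigma)=\frac\eps2\,(\sigma,\sigma^2,\dots,\sigma^d).
\]
An isometry preserving~$U$ must fix every point of this curve.  The
curve lies in no hyperplane, so the identity is the only symmetry of
the flow.

The same argument with tangent paraboloids
verifies~\eqref{eq:affine} for a periodic array of copies of
$(1-\abs y^2)_+^3$ with disjoint supports.  For this $C^2$ potential
both principles are valid for all times, although the variables do not
separate.  So analyticity cannot be dropped from
Theorem~\ref{thm:periodic}.

\end{document}
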